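\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\def\F{\mathbb F}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\Q{\mathbb Q}\def\K{\mathbb K}
\def\cL{\mathcal L}\def\cK{\mathcal K}\def\cN{\mathcal N}\def\cO{\mathcal O}
\def\cQ{\mathcal Q}\def\cU{\mathcal U}\def\cV{\mathcal V}
\def\a{\alpha}\def\s{\sigma}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}
\def\pf{\noindent{\it Proof.\ }}
\def\qed{\hfill\rule{4pt}{7pt}\medskip}
\begin{document}

\begin{center}
{\Large The Existence of Telescopers for Multiple $q$-Hypergeometric Sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Chen, Hou and Mu characterized the $q$-hypergeometric terms $T(n,k)$ that have a telescoper, and showed how to recognize them. For two or more summation variables, criteria have been known only for rational functions. We give a necessary and sufficient condition for arbitrary $q$-hypergeometric terms in any number of variables. We also prove that Hilbert's tenth problem over $\Q$ reduces to testing this condition, and to the multivariate $q$-Gosper problem. By the recently announced negative solution of Hilbert's problem over $\Q$, both questions are therefore undecidable.
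\end{abstract}

\section{Introduction}

Creative telescoping treats a sum $\sum_{k_1,\dots,k_m}T(n,k_1,\dots,k_m)$ by finding a recurrence in $n$. Write $N,K_1,\dots,K_m$ for the shifts of the variables. A {\it telescoper} for a $q$-hypergeometric term $T$ is a nonzero operator $L=\sum_i a_i(q^n)N^i$ with polynomial coefficients such that
\begin{equation}\label{tel}
LT=(K_1-1)T_1+\dots+(K_m-1)T_m
\end{equation}
for some rational multiples $T_i$ of $T$. If $L=1$ will do, $T$ is {\it summable}. For $m=1$, the pair $(L,T_1)$ is the $qZ$-pair sought by the $q$-analogue of Zeilberger's algorithm.

The theory for proper terms goes back to Wilf and Zeilberger \cite{WZ}. For $m=1$ the existence problem was settled by Abramov \cite{Abr} in the ordinary case, by Le \cite{Le} for $q$-rational functions, and by Chen, Hou and Mu \cite{CHM} in the general $q$-case. The last paper shows that $T$ has a telescoper exactly when it is the sum of a summable term and a $q$-proper term, and that this can be decided. Later work covers mixed terms \cite{CCFFL} and P-recursive sequences \cite{Du}, still with $m=1$. For $m\ge2$, the criteria we know of concern rational functions: telescopers in three variables \cite{CHLW,CDWZ}, telescopers and summability for ordinary shifts \cite{CDF}, and summability for mixed shifts \cite{CDFW}. An algorithm for the summability of multivariate hypergeometric terms is asked for by Chen and Kauers \cite[Problem 9]{CK}, and the $q$-version is raised in \cite{CDFW}.

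We first decompose rational functions according to the groups of shifts that fix their poles. We then show that the pieces of this decomposition do not interact under summation. The result is a criterion for every $m$ (Theorem \ref{criterion}): $T$ has a telescoper if and only if, up to a summable term, it is a sum of products $rP$, where $r$ is a rational function fixed by a group $\Gamma$ of shifts and $P$ is a $q$-proper term that telescopes along $\Gamma$. For $m=1$ this is the criterion of \cite{CHM}. For $m=2$ it takes a simple explicit form.

Next we ask whether the algorithm of \cite{CHM} extends as well. We construct terms whose summability depends on the existence of certain isotropic vectors of a quadratic form. In this way we attach to each integer polynomial a term that has a telescoper if and only if the polynomial has a rational zero (Theorem \ref{reduction}). This reduction is unconditional. Together with the recent preprints \cite{OAI,Sun} on Hilbert's tenth problem, it shows that no algorithm exists, even for one fixed large $m$. We do not settle decidability for small $m\ge2$, nor the ordinary case. Two examples close the paper.

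\section{Decomposition of Rational Functions}

Let $\F$ have characteristic zero, and let $q\in\F^\times$ not be a root of unity. Put $z=(z_1,\dots,z_d)$ and $R=\F[z^{\pm1}]$. The group $A=\Z^d$ acts on $\F(z)$ by $\s_vz^a=q^{a\cdot v}z^a$. A {\it module} will mean an $R$-module with a compatible action of $A$. Filtrations are increasing, exhaustive and well-ordered, with unions taken at limit ordinals.

For a subgroup $\Gamma$, write $M^\Gamma$ for the invariants and $\Delta_\Gamma M=\sum_{v\in\Gamma}(\s_v-1)M$. The group homology $H_i(\Gamma,M)\cong H^{\rank\Gamma-i}(\Gamma,M)$ is computed by the Koszul complex of the operators $\s_v-1$, with $v$ in a basis of $\Gamma$. Thus $H_0(\Gamma,M)=M/\Delta_\Gamma M$. We write $\Ind_\Gamma^AM=\bigoplus_{v\in A/\Gamma}\s_vM$, and we use Shapiro's lemma and the Hochschild--Serre sequence freely.

A subgroup is {\it saturated} if $A/\Gamma$ is torsion-free. Decomposing into eigenvectors shows that a $\Gamma$-stable ideal of $R$ is generated by elements of $R^\Gamma$. Hence the stabilizer of an ideal is saturated. The following lemma iterates the orbital decomposition of \cite{CDF,CDFW}.

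\begin{lem}\label{filt}
The module $\F(z)$ has a filtration $R=F_0\subset F_1\subset\cdots$ whose factors have the form
\[ F_{\iota+1}/F_\iota\cong\Ind_\Gamma^A(R\otimes_{R^\Gamma}\kappa). \]
Here $\Gamma$ is saturated, $\kappa$ is a field over $R^\Gamma$ on which $\Gamma$ acts trivially, and each element of $\kappa$ is represented by a $\Gamma$-invariant element of $F_{\iota+1}$.
\end{lem}
\pf We prove this for all the rings $M_j=\F(z_1,\dots,z_j)[z_{j+1}^{\pm1},\dots,z_d^{\pm1}]$ and all ground fields, by induction on $d$. Pass from $M_{j-1}$ to $M_j$ by admitting one orbit of irreducible denominators $p$, and one pole order $e$, at a time. Let $\Gamma$ be the stabilizer of $(p)$, and multiply $p$ by a monomial so that $p\in R^\Gamma$. By partial fractions in $z_j$, the factor at this step is $\Ind_\Gamma^A(M_{j-1}/p)$.

Let $\kappa_p$ be the fraction field of $R^\Gamma/p$. Then $M_{j-1}/p$ is a ring of the same type as the $M_i$, over $\kappa_p$, in $\rank\Gamma<d$ variables. Filter it by induction. The polynomials of degree less than $\deg_{z_j}p$ in $z_j$ form an $A$-stable system of representatives for $M_{j-1}/p$. So invariants lift to invariants, and they remain invariant after division by $p^e$. \qed

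\section{Multivariate $q$-Hypergeometric Terms}

Call a nonzero element of $R$ {\it $q$-linear} if it is a polynomial in a single monomial $z^a$. Let $\cL$ be the ring obtained from $R$ by inverting all $q$-linear elements. For saturated $\Gamma$, the ring $\cL^\Gamma$ is obtained from $R^\Gamma$ in the same way.

If a nonzero prime ideal $\mathfrak p$ with stabilizer $\Gamma$ contains no $q$-linear element, then
\begin{equation}\label{dim}
\dim R/\mathfrak p>\rank\Gamma.
\end{equation}
Otherwise $\mathfrak p\cap R^\Gamma$ would be maximal, and would contain a polynomial in one variable of $R^\Gamma$.

In this section we allow modules on which only a subgroup $A'$ of finite index in $A$ acts. The next lemma is a form of the Ore--Sato theorem.

\begin{lem}\label{lattice}
A module that is finitely generated over $\cL$ is projective over $\cL$. A module $M$ of finite dimension over $\F(z)$ is spanned by a unique submodule that is finitely generated over $\cL$.
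\end{lem}
\pf The Fitting ideals are $A'$-stable, so each is $0$ or $\cL$. This gives projectivity. It also gives uniqueness, since the quotient $(J+J')/J$ formed from two such submodules is torsion.

For existence, let $J$ be the $\cL$-span of a basis of $M$. Each shift satisfies $\s_vJ_{(p)}=J_{(\s_vp)}$ for all but finitely many primes $p$ of $\cL$. By \eqref{dim}, the orbit of $p$ is a lattice of rank at least $2$, in which the complement of a box is connected. Hence $\s_{-v}J_{(\s_vp)}$ has a constant value $J'_p$ when $\s_vp$ lies outside a finite set. The family $J'_p$ is equivariant and agrees with $J_{(p)}$ for almost all $p$. Take $\bigcap_pJ'_p$. \qed

As usual, a {\it $q$-hypergeometric term} $T$ is treated through its shift quotients, that is, as an element of a module $\F(z)T$ of dimension one. The submodule given by Lemma \ref{lattice} is free, since $\cL$ is a unique factorization domain. Write it as $\cL H$.

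\begin{defi}
The elements of $\cL H$ are called $q$-proper terms.
\end{defi}

For $d=2$ these are the $q$-proper terms of \cite{CHM}.

Call a module $M$ {\it small} if, for each finite-dimensional $\F$-subspace $M_0$, the span $M_n$ of all $z^a\s_vM_0$ with $|a|+|v|\le n$ has dimension $O(n^d)$. These are the unions of holonomic modules in the sense of Sabbah \cite{Sab,GL}. They are closed under subquotients and extensions, because the associated graded ring of the operator algebra is noetherian.

The module $\cL H$ is small. Indeed, consider the part $\delta_v$ of the divisor of $\s_vH/H$ that lies in the orbit of a $q$-linear prime $p$. We have $(\s_u-1)\delta_v=(\s_v-1)\delta_u$. So $\delta_u=0$ if $u$ fixes $(p)$, and $\delta_v$ is, up to sign, a sum of $O(|v|)$ distinct translates of a fixed divisor. The quotients $\s_vH/H$ with $|v|\le n$ therefore have a common denominator and numerators of degree $O(n)$. This applies to every generator $H$ of $\cL H$.

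\begin{theo}\label{flat}
Let $M$ be a small module over $\cL$, and let $\Gamma\subset A'$ be saturated in $A$. Then $H_0(\Gamma,M)$ is a directed union of submodules that are finitely generated and projective over $\cL^\Gamma$. In particular, it is flat over $\cL^\Gamma$.
\end{theo}
\pf The module $H_0(\Gamma,M)$ is small over $R^\Gamma$. This is the push-forward theorem of \cite{Sab,GL}, whose proof we recall for $\Gamma=\Z u$. Let $M'$ be the sum of the generalized eigenspaces of $\s_u$ for the eigenvalues in $q^\Z$. A monomial permutes these eigenspaces freely. So the one for the eigenvalue $1$ has growth $O(n^{d-1})$, and it maps onto $H_0(\Gamma,M')$. On $M''=M/M'$ the operator $\s_u-1$ is injective. The image of $M''_n$ in $H_0(\Gamma,M'')$ thus has dimension at most $\dim M''_n-\dim M''_{n-1}$. The dimensions of these images are nondecreasing in $n$, so they are $O(n^{d-1})$.

It remains to show that $\cL\otimes M$ is finitely generated over $\cL$ whenever $M$ is small and finitely generated over the operator algebra. Suppose $\cL\otimes M$ has torsion. Then some element of $M$ has a prime annihilator $\mathfrak p$ as in \eqref{dim}. Its shifts by $A'/(A'\cap\Gamma)$, where $\Gamma$ now denotes the stabilizer of $\mathfrak p$, generate a direct sum. This sum has growth of degree $\dim R/\mathfrak p+d-\rank\Gamma>d$, a contradiction.

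So $\cL\otimes M$ is torsion-free, and its rank is finite by the growth bound. Let $J\subset\F(z)\otimes M$ be given by Lemma \ref{lattice}. The image of $\cL\otimes M$ modulo $J$ is torsion, hence zero by the same argument. Thus $\cL\otimes M\subset J$. \qed

\section{The Existence of Telescopers}

Filter $\F(z)T$ by the modules $M_\iota=\cL F_\iota H$, so that $M_0=\cL H$. Each nonzero factor has the form $\Ind_\Gamma^A(\cL H\otimes_{\cL^\Gamma}\kappa)$.

\begin{lem}\label{inj}
For every saturated subgroup $G$, the maps $H_0(G,M_\iota)\to H_0(G,M_{\iota+1})$ are injective.
\end{lem}
\pf We must lift each class in $H_1(G,M_{\iota+1}/M_\iota)$ to $M_{\iota+1}$. This group is a sum of shifts of $H_1(\Gamma\cap G,\cL H\otimes\kappa)$. The terms of the Koszul complex of $\Gamma\cap G$ on $\cL H$ are flat over $\cL^\Gamma$, and so is its $H_0$ by Theorem \ref{flat}. Hence each $1$-cycle on $\cL H\otimes\kappa$ has the form $\sum_ig_i\otimes\bar r_i$, where the $g_i$ are $1$-cycles on $\cL H$. Represent $\bar r_i$ by a $\Gamma$-invariant $r_i\in F_{\iota+1}$. Then $\sum_ir_ig_i$ is the required cycle. \qed

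\begin{coro}\label{cert}
If a $q$-proper term lies in $\Delta_G(\F(z)H)$, then it lies in $\Delta_G(\cL H)$.
\end{coro}

Now let $z=(x,y_1,\dots,y_m)$ with $x=q^n$ and $y_i=q^{k_i}$, and let $G=0\oplus\Z^m$.

\begin{defi}
Let $\Gamma\not\subset G$ be saturated. A $q$-proper term $P$ telescopes along $\Gamma$ if $LP\in\Delta_{\Gamma\cap G}(\cL H)$ for some $\gamma\in\Gamma\setminus G$ and some nonzero $L\in\F(x)[\s_\gamma]$.
\end{defi}

Since $\cL^G=\F(x)$, Theorem \ref{flat} shows that every $q$-proper term telescopes along $A$.

\begin{theo}\label{criterion}
A $q$-hypergeometric term $T(n,k_1,\dots,k_m)$ has a telescoper if and only if
\[ T=\sum_{i=1}^m(K_i-1)T_i+\sum_jr_jP_j, \]
where $T_i\in\F(z)T$ and, for each $j$, there is a saturated subgroup $\Gamma_j\not\subset G$ such that $r_j\in\F(z)^{\Gamma_j}$ and $P_j\in\cL H$ telescopes along $\Gamma_j$.
\end{theo}
\pf A term has a telescoper exactly when its class in $H_0(G,\F(z)T)$ is torsion over $\F(x)[N]$. Torsion classes are closed under addition. The factor $r_j$ commutes with $x$ and with $\Gamma_j$, and each $\gamma\notin G$ acts on $H_0$ as a nonzero power of $N$. So the condition is sufficient.

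Conversely, let the class of $T$ be torsion. By Lemma \ref{inj}, the groups $H_0(G,M_\iota)$ filter $H_0(G,\F(z)T)$. We use induction on the first of them that contains the class. If this is $H_0(G,M_0)$, we are done. Otherwise the class has a nonzero torsion image in some
\[ H_0(G,M_{\iota+1}/M_\iota)=\bigoplus_{i\in A/(\Gamma+G)}N^i(U\otimes_{\cL^\Gamma}\kappa),\qquad U=H_0(\Gamma\cap G,\cL H). \]
If $\Gamma\subset G$, then $N$ permutes the summands freely and there is no torsion. Hence $\Gamma=(\Gamma\cap G)\oplus\Z\gamma$, where $\s_\gamma$ acts as $N^e$ with $e>0$. A torsion class is killed by some nonzero element of $\F(x)[N^e]$, and then so is each of its components. After replacing $\kappa$ by a shift, we may consider one component in $U\otimes\kappa$. It is killed by some $L\in\F(x)[\s_\gamma]$ of order $\rho$ with nonzero constant term.

Use the companion matrix of $L$ to twist the action of $\gamma$ on $(\cL H)^\rho$. This gives a module for $G\oplus\Z\gamma$, which is small because the matrix depends only on $x$. Its $H_0(\Gamma,\cdot)$ is $U/LU$. By Theorem \ref{flat}, both $U$ and $U/LU$ are flat over $\cL^\Gamma$. Therefore
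\[ \ker(L\mid U\otimes\kappa)=\ker(L\mid U)\otimes\kappa. \]
So the component is represented by a sum $\sum r_jP_j$ of the required kind, with $r_j\in F_{\iota+1}^\Gamma$. Subtracting these sums from $T$ leaves a torsion class in $H_0(G,M_\iota)$. \qed

If $\rank\Gamma_j\ge m$, then $r_j\in\cL$ and $r_jP_j$ is $q$-proper. If $\rank\Gamma_j=1$, then $\Gamma_j\cap G=0$. For $m=1$ we therefore recover the criterion of \cite{CHM}, and for double sums we obtain the following.

\begin{coro}\label{double}
A term $T(n,k_1,k_2)$ has a telescoper if and only if it is the sum of a summable term, a $q$-proper term, and finitely many rational multiples of $T$, each annihilated by a nonzero element of $\F(x)[\s_\gamma]$ for some $\gamma\notin G$.
\end{coro}

\section{A Family of Terms}

In this section and the next, $G=\Z^r$ shifts the variables $y=(y_1,\dots,y_r)$, and $V=\Q^r$.

\begin{defi}
A configuration consists of the following data.
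\begin{itemize}
\item An integral symmetric bilinear form $B$ of signature $(r-2,2)$. We put $Q(v)=B(v,v)$, and call $v$ isotropic if $v\ne0$ and $Q(v)=0$.
\item A decomposition $V=W\oplus V_1\oplus\dots\oplus V_s$ with $s\ge1$ and $\dim V_j=3$.
\item For each $j$, a block of integral linear forms $\ell_{j1},\dots,\ell_{j4}$ that vanish on $W$ and on $V_k$ for $k\ne j$. The first three are independent, and $\ell_{j1}+\ell_{j2}=\ell_{j3}+\ell_{j4}$.
\end{itemize}
For $\a=(j,i)$, put $j(\a)=j$, and put $\epsilon_\a=1,1,-1,-1$ for $i=1,2,3,4$. The diagonal forms of a block are the forms $\epsilon_\a\ell_\a+\epsilon_\beta\ell_\beta$ with $\a\ne\beta$ in that block. We require:
\begin{itemize}
\item[{\rm(C1)}] $W+(V_j\cap\ker\nu)$ has no isotropic vector, for each diagonal form $\nu$ of block $j$;
\item[{\rm(C2)}] no $W+V_j+V_k$ contains a totally isotropic plane.
\end{itemize}
Let $X_\a=W+(V_{j(\a)}\cap\ker\ell_\a)$. A witness is an isotropic vector $u$ such that, for every $\a$, either $\ell_\a(u)=0$ or $X_\a\cap u^\perp$ contains an isotropic vector.
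\end{defi}

Introduce variables $w_j,c_{j1},c_{j2},c_{j3}$, and put $c_{j4}=c_{j1}c_{j2}/c_{j3}$ and $a_\a=c_\a y^{\ell_\a}$. With $y_i=q^{k_i}$ and $w_j=q^{n_j}$, define
\begin{equation}\label{term}
T=\theta\prod_{j=1}^s\frac{w_j\Phi_j}{(1-w_j)^2},\qquad
\theta=q^{Q(k)},\qquad
\Phi_j=\frac{(a_{j3};q)_{n_j}(a_{j4};q)_{n_j}}{(a_{j1};q)_{n_j}(a_{j2};q)_{n_j}}.
\end{equation}
This is a $q$-proper term in $(y,w,c)$.

\begin{theo}\label{witness}
The term \eqref{term} is summable with respect to the variables $y$ and $w$ if and only if the configuration has a witness.
\end{theo}

We first eliminate $w$. Put $w_j=e^{t_j}$. If a shift $v$ of $(y,c)$ multiplies each $a_\a$ by $q^{l_\a}$, then $\s_v\Phi_j/\Phi_j$ equals
\begin{equation}\label{rho}
\rho_j(v)=\prod_{j(\a)=j}\ \prod_{i=0}^{l_\a-1}\left(\frac{1-q^ia_\a}{1-q^ia_\a e^{t_j}}\right)^{\epsilon_\a}
=1+t_j\sum_{j(\a)=j}\psi_\a(v)+O(t_j^2).
\end{equation}
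Here $\psi_\a(v)=\epsilon_\a\sum_{i=0}^{l_\a-1}q^ia_\a/(1-q^ia_\a)$, with the usual conventions for $l_\a<0$. Let $E_j=\F((t_j))/\F[[t_j]]$ and $E=\bigotimes_jE_j$. On $\F(y,c)\theta\otimes E$, let $v$ act by shifting the coefficients and then multiplying by $\prod_j\rho_j(v)$. Put
\[ f=\theta\,t_1^{-2}\cdots t_s^{-2}. \]
From now on $R$ and $\cL$ refer to the variables $(y,c)$.

\begin{lem}\label{polar}
The term $T$ is summable in $y,w$ if and only if $f\in\Delta_G(\F(y,c)\theta\otimes E)$. In that case $f\in\Delta_G(\cL\theta\otimes E)$.
\end{lem}
\pf Fix $j$ and omit it from the notation. Let $\s$ be the shift of $w$. For rational $g$, let $\pi(g\Phi)$ be the sum over $i\in\Z$ of the polar parts of $\s^i(g\Phi)/\Phi$ at $t=0$. The map $\pi$ kills the image of $\s-1$ and commutes with the other shifts. Applied for each $j$ in turn, it sends $T$ to $f$ and sends $q$-proper terms into $\cL\theta\otimes E$. With Corollary \ref{cert}, this proves necessity and the last assertion.

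For the converse, let $\cV$ consist of the terms $g\Phi$, with $g\in\F(y,c)(w)$, where $g$ has only the following poles: arbitrary ones in $\{0,\infty\}\cup q^\Z$, and simple ones at $q^{-i}/a_1$, $q^{-i}/a_2$, $q^{i+1}/a_3$, $q^{i+1}/a_4$ for $i\ge0$. This space is stable under $\s$ and $G$. The map $\pi$ from $\overline\cV=\cV/(\s-1)\cV$ to $\F(y,c)\otimes E_j$ is onto. By partial fractions and shifting, its kernel is spanned by the $w^i\Phi$. As $a_1a_2=a_3a_4$, we have
\[ (\s-1)\big(w^i(1-a_1w/q)(1-a_2w/q)\Phi\big)=\big((q^i-1)w^i+\cdots+(q^i-q^{-2})a_1a_2w^{i+2}\big)\Phi. \]
So the kernel is spanned by $\Phi$ and $w\Phi$.

The quotient $\s\Phi/\Phi$ equals $1$ at $w=0$ and at $w=\infty$. The recurrence of $\Phi$ thus has formal solutions $\Phi_0=1+O(w)$ and $\Phi_\infty=1+\phi/w+\cdots$, where $\phi$ is a nonzero multiple of $a_1+a_2-a_3-a_4$. The constant terms of $g\Phi_0$ and $g\Phi_\infty$ are linear forms on $\overline\cV$, and they are independent on $\Phi,w\Phi$. Their common kernel is therefore mapped isomorphically by $\pi$. It is $G$-stable, since $\rho(v)$ is finite and nonzero at $w=0,\infty$, and it contains $w\Phi/(1-w)^2$.

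Hence $\pi$ has a $G$-equivariant section taking $t^{-2}$ to $w\Phi/(1-w)^2$. The tensor product of these sections takes $f$ to the class of $T$. \qed

\noindent{\it Proof of sufficiency in Theorem \ref{witness}.} Put $\chi_v=\s_v\theta/\theta=q^{Q(v)}y^{2Bv}$. It is fixed by $v^\perp$. If $p\in G$ is isotropic and $g\in\F(y,c)\otimes E$ is fixed by $p$, then
\begin{equation}\label{iso}
\theta g=(\s_p-1)\frac{\theta g}{\chi_p-1}.
\end{equation}
Let $u\in G$ be a witness. Then
\[ (\s_u-1)\frac{f}{\chi_u-1}-f=\frac{\theta\chi_u}{\chi_u-1}\sum_\a\psi_\a(u)\,t_{j(\a)}^{-1}\prod_{k<j(\a)}\s_u(t_k^{-2})\prod_{k>j(\a)}t_k^{-2}. \]
The term indexed by $\a$ vanishes if $\ell_\a(u)=0$. Otherwise \eqref{iso} applies to it, with $p\in X_\a\cap u^\perp$. Now use Lemma \ref{polar}. \qed

\section{The Necessity of a Witness}

Assume that there is no witness. We may take $\F$ algebraically closed. We will show that $f\notin\Delta_G(\cL\theta\otimes E)$ by removing the possible poles of a certificate in two steps.

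Let $C=\Z^{3s}$ be the group of shifts of $c$, so that $A=G\oplus C$. Each homology group of $G$ below is an $\F[c^{\pm1}]$-module with an action of $C$. Call it {\it negligible} if the simple module $\F[c^{\pm1}]$ is not one of its subquotients. Negligible modules are closed under subquotients, extensions and direct limits.

A {\it flat} is a coset $Y$ of a subtorus of $\operatorname{Spec}R$, and a {\it hyperplane} is a flat of codimension one. Let $A_Y$ be the stabilizer of $Y$, let $G_Y=A_Y\cap G$, and let $V_Y\subset V$ be spanned by the projection of $A_Y$. Let $\mu(Y)$ be the rank of the group of $c$-exponents of the monomials that are constant on $Y$.

The module $[Y]=\Ind_{A_Y}^A\F[Y]$ is simple. Inverting an orbit of hyperplanes either kills $[Y]$ or extends it by factors $[Y']$, where $Y'$ is a component of an intersection of $Y$ with one of these hyperplanes. So every subquotient of $\cL$ is filtered by modules $[Y]$. We say that these flats {\it occur} in it.

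\begin{lem}\label{slope}
The module $H_i(G,[Y]\theta)$ is negligible unless
\[ i\le\rank(G_Y\cap\rad V_Y)=\dim\rad V_Y-\mu(Y). \]
This holds for any integral form $B$, and also if $\theta$ is twisted by a character of $A$.
\end{lem}
\pf If $Y$ does not project onto the $c$-torus, the homology is torsion over $\F[c^{\pm1}]$. Otherwise $C'=A_Y/G_Y$ has finite index in $C$, and $\mu(Y)=\dim V_Y-\rank G_Y$. It suffices to examine $M=H_i(G_Y,\F[Y]\theta)$.

The space $\F[Y]\theta$ is graded by $\operatorname{Hom}(A_Y,\Z)$, with pieces of dimension one. The shift $\s_v$ has degree $\beta(v)=2B(v,\cdot)$, where $B$ is pulled back to $A_Y$. Write $G_Y=\Lambda\oplus G'$ with $\Lambda=G_Y\cap\rad V_Y$. The group $G'$ permutes the pieces freely. Hence $M=H_i(\Lambda,H_0(G',\F[Y]\theta))$, which vanishes for $i>\rank\Lambda$.

The group $\Lambda$ acts on each piece by scalars, and only the pieces on which it acts trivially contribute. So $M$ has finite-dimensional pieces, indexed by a coset of the group $\operatorname{Hom}(A_Y/\Lambda,\Z)/\beta(G')$. This group has rank $3s$. The pairs $(b,v)\in\Z^{3s}\oplus C'$ for which $c^b\s_v$ has degree zero thus form a group of rank at least $3s$. These operators act locally finitely on $M$.

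On $\F[c^{\pm1}]$, the operator $c^b\s_v$ is locally finite only if $b=0$. If $M$ is not negligible, a subgroup of finite index in $C'$ must therefore have degree zero. This means $V_Y=\Q G_Y+\rad V_Y$, which gives the stated equality. \qed

In a configuration $\dim\rad V_Y\le2$. So $H_1(G,[Y]\theta)$ is negligible whenever $\mu(Y)\ge2$. We need two further observations.

(a) Let $S$ be a localization of $R$ at orbits of hyperplanes, and let $\cU\subset G$. Put $S_\cU=\sum_{u\in\cU}RS^{\Z u}$. Every flat occurring in $S_\cU$ is fixed by some $u\in\cU$. No flat occurring in $S/S_\cU$ is, because $S/RS^{\Z u}$ is supported on hyperplanes not fixed by $u$. Hence each subquotient $M$ of $\cL$ has a unique submodule $M_\cU$ with these two properties, and $M\mapsto M/M_\cU$ is exact.

(b) Let $\zeta$ be a monomial with $\s_u\zeta=q\zeta$. Expand at $\zeta=\infty$ and at $\zeta=0$, keep the $u$-invariant parts, and subtract. This operation kills Laurent polynomials and the image of $\s_u-1$. If $g$ is $u$-invariant, it sends $\psi_\a(u)g$ to $\pm\ell_\a(u)g$.

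The {\it wall} $\a$ is the orbit of hyperplanes $a_\a\in q^\Z$. A {\it diagonal} is a hyperplane $a_\a^{\epsilon_\a}a_\beta^{\epsilon_\beta}=\mathrm{const}$, with $\a\ne\beta$ in one block. Let $\cN$ be $R$ localized at all walls and diagonals. Let $\cK$ be $\F[y^{\pm1}]$ localized at all hyperplanes of the $y$-torus, and put $S=\cK\cN$. A block is {\it active} on $u$ if one of its forms is nonzero on $u$. In that case at least two of its forms are.

\begin{lem}\label{step1}
The map $H_0(G,S\theta\otimes E)\to H_0(G,\cL\theta\otimes E)$ has negligible kernel.
\end{lem}
\pf For $e\in\N^s$ put $t^{[e]}=\prod_jt_j^{-1-e_j}$. Let $\cU_e$ be the set of isotropic $u\in G$ on which no block $j$ with $e_j>0$ is active, and write $M^e=M/M_{\cU_e}$. For a subquotient $M$ of $\cL$ over $\cN$, formula \eqref{rho} shows that $\bigoplus_eM_{\cU_e}\theta t^{[e]}$ is a submodule of $M\theta\otimes E$. Denote the quotient by $M^\sharp$.

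For $M=S$ this submodule lies in $\Delta_G(S\theta\otimes E)$. This follows as in \eqref{iso}, since all $q^i\chi_u-1$ are units of $\cK$. So it suffices to prove that $H_1(G,(\cL/S)^\sharp)$ is negligible.

Localizing a filtration of $\cL/R\cK$, we filter $\cL/S$ by modules $\cN[Y]=\cN\otimes_R[Y]$, where $\mu(Y)\ge1$ and $Y$ lies in no wall or diagonal. By Lemma \ref{slope} we may assume $\mu(Y)=1$. Let $b$ span the corresponding line of $c$-exponents. Call $\a$ {\it good} if the exponent of $c_\a$ is not in $\Q b$, and no component of the intersection of $Y$ with wall $\a$ lies in another wall.

{\it Claim. A block active on $u\in G_Y$ contains a good $\a$ with $\ell_\a(u)\ne0$.}

Any three of the $c_\a$ are multiplicatively independent. If one of them has its exponent in $\Q b$, all other indices are good. Otherwise a bad index belongs to a pair such that $a_\a^ia_\beta^{i'}$ is constant on $Y$, with $ii'\ne0$. Two different such pairs would form a block, and $Y$ would lie in a diagonal. So there is at most one pair. Suppose its two forms are the only ones in the block that are nonzero on $u$. Then
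\[ i\ell_\a(u)+i'\ell_\beta(u)=0=\epsilon_\a\ell_\a(u)+\epsilon_\beta\ell_\beta(u), \]
and again $Y$ lies in a diagonal. This proves the claim.

We now work modulo negligible modules. Let $M$ be $[Y]$ localized at those walls and diagonals whose $c$-exponent is in $\Q b$. The flats in $\cN[Y]/M$ have $\mu\ge2$. So $H_1(G,M^e\theta)$ maps onto $H_1(G,\cN[Y]^e\theta)$.

Filter $\cN[Y]^\sharp$ by $|e|$. The first differential sends a class $g$ in component $e$ to the sum of the cap products $\psi_\a\cap g$, placed in the components $e-1_{j(\a)}$. Here $1_j$ is the $j$th unit vector, and the sum is over those $\a$ with $e_{j(\a)}>0$. It is enough to show that this differential is injective on $H_1$.

For good $\a$, take polar parts along the components of the intersection of $Y$ with wall $\a$. This quotient of $\cN[Y]$ kills $\psi_\beta M$ for $\beta\ne\a$, and it contains $M\langle\a\rangle=M[1/\text{wall }\a]/M$. All its flats have $\mu\ge2$, so $H_0$ is exact on its subquotients. It therefore suffices to prove, for each $e$, the injectivity of
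\begin{equation}\label{cap}
H_1(G,M^e\theta)\longrightarrow\bigoplus_{\a\ \mathrm{good},\ e_{j(\a)}>0}H_0\big(G,M\langle\a\rangle^{e-1_{j(\a)}}\theta\big).
\end{equation}
This map is natural on subquotients of $M$, and its target is exact on them. So we may replace $M$ by a factor $[Y']$ with $Y'\subset Y$.

If the source is not negligible, Lemma \ref{slope} gives $\dim\rad V_{Y'}=2$. Then $Q$ is positive semidefinite on $G_{Y'}$, with a radical $\Z u$ of rank one, and $u\notin\cU_e$. By the claim, some $\a$ in \eqref{cap} has $\ell_\a(u)\ne0$. Since $Q$ is definite on $G_{Y'}\cap\ker\ell_\a$, the superscript on that summand has no effect. Moreover $H_1(G_{Y'},\F[Y']\theta)=H_0(G_{Y'},(\F[Y']\theta)^{\Z u})$. Thus (b) gives a left inverse of the $\a$-component of \eqref{cap}. \qed

In the coordinates $y$ and $a_{j1},a_{j2},a_{j3}$ we have tensor decompositions over $\F$,
\[ R=\F[y^{\pm1}]\otimes\bigotimes_jR_j,\qquad S\theta\otimes E=\cK\theta\otimes\bigotimes_j(\cN_j\otimes E_j). \]
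Let $Z$ be a flat of the $y$-torus. Call $\a$ {\it free on $Z$} if $X_\a\cap G_Z$ contains an isotropic vector. Put $\cQ(Z)=\bigotimes_j\cQ_j$, where
\[ \cQ_j=(\cN_j\otimes E_j)\Big/\Big(R_j+\sum_{j(\a)=j,\ \a\text{ free}}R_j[1/\text{wall }\a]\Big)t_j^{-1}. \]

\begin{lem}\label{step2}
For every $Z$, the module $H_1(G,[Z]\theta\otimes\cQ(Z))$ is negligible.
\end{lem}
\pf Let $M=\F[Z]\theta\otimes\cQ(Z)$, and let $\Lambda$ be the radical of $G_Z$. We must examine $H_1(G_Z,M)$.

{\it Reduction to $\Lambda$.} Every flat $Y$ occurring in $M$ projects onto $Z$. Divide the product of $Z$ and the $c$-torus by the subtorus with lattice $\Lambda$, and let $Y'$ be the image of $Y$. Splitting $\F[Y]$ into monomials shows that $H_i(\Lambda,[Y]\theta)$ is a direct sum of character twists of $[Y']\theta'$. Here $\theta'$ belongs to the nondegenerate form on $G_Z/\Lambda$. By Lemma \ref{slope}, $H_1(G_Z/\Lambda,\cdot)$ of such a module is negligible. So is $H_0$, unless $Y'$ is the whole quotient torus.

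By the Hochschild--Serre sequence, it is therefore enough to show that $H_1(\Lambda,M)$ vanishes over the function field $\K$ of the quotient torus. Over $\K$, the coordinate ring becomes a Laurent polynomial ring $\cO$ in $\rank\Lambda\le2$ variables, flat over $\bigotimes R_j$. The factor $\theta$ becomes a character $\chi$ of $\Lambda$. Since the $c_\a$ are generic, parallel walls are disjoint and no three walls meet. There is nothing to prove if $\Lambda=0$.

{\it The walls.} First omit the localization at diagonals from $\cN_j$. Give weight $i+e$ to an element $g\,t_j^{-1-e}$ if $g$ has poles on at most $i$ walls of block $j$. By \eqref{rho}, this defines a filtration of $\cQ_j$ with weights at least $1$. Let $\Omega_\a=\cO[1/\text{wall }\a]/\cO$. The graded piece of weight $(e_1,\dots,e_s)$ is the twist by $\chi$ of
\[ \cO\oplus\bigoplus_{\a}\Omega_\a\oplus\bigoplus_{\{\a,\beta\}}\Omega_\a\otimes_\cO\Omega_\beta. \]
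The sums run over the vertices and edges of a graph. Its vertices are the $\a$ with $\ell_\a|_\Lambda\ne0$, except the free ones with $e_{j(\a)}=1$. Two vertices are adjacent if their forms are independent on $\Lambda$, unless both lie in one block with $e_j=1$. Filter this piece by the number of walls. The first differential in cohomology is then the cup product with $\sum\psi_\a$.

Suppose $\Lambda=\Z u$. As $u$ is not a witness and $G_Z\subset u^\perp$, some $\a$ with $\ell_\a(u)\ne0$ is not free. The $\Omega_\a$ have no invariants, and $H^0(\cO\chi)\to H^1(\Omega_\a\chi)$ is injective by (b). So $H_1=H^0=0$.

Suppose $\rank\Lambda=2$. Every isotropic vector of $G_Z$ then lies in $\Lambda$. We show that the graph is connected and has an edge. Consider first all forms that are nonzero on $\Lambda$, with only the edges between different blocks. By (C1) these forms span the dual of $\Lambda$, and by (C2) they belong to at least three blocks. So there is an edge.

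Suppose two edges $\{\a,\beta\}$ and $\{\a',\beta'\}$ lie in different components. After relabelling, $\a'$ is in the block of $\a$ and parallel to $\beta$, while $\beta'$ is in the block of $\beta$ and parallel to $\a$. A form from a third block is then adjacent to an end of each edge, a contradiction. So the non-isolated vertices form one component.

A form $\ell_\a$ is isolated exactly when its kernel $\Z p$ in $\Lambda$ lies in $X_\a$, that is, when $\a$ is free. Then $p\notin W$, so $\ell_\beta(p)\ne0$ for some $\beta$ in the same block. This $\beta$ is not isolated, and it is adjacent to $\a$ if $e_{j(\a)}\ge2$. Hence the graph is connected for every weight.

Now we compute $H_1=H^1$. The edge terms have cohomology only in degree $2$. Let $\chi=1$. A class in $H^1(\cO)=\operatorname{Hom}(\Lambda,\K)$ whose product with $\psi_\a$ is zero must vanish on $\ker\ell_\a$. If this holds at both ends of an edge, the class is zero.

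For an edge, the cup product $H^1(\Omega_\a)\otimes H^1(\Omega_\beta)\to H^2(\Omega_\a\otimes\Omega_\beta)$ is injective. Indeed, the tensor product of the two univariate polar modules is a direct summand of $\Omega_\a\otimes\Omega_\beta$. The group $\Lambda$ has finite index in the product of their shift groups, so the K\"unneth formula applies. Also $\psi_\a\ne0$ in $H^1(\Omega_\a)$ by (b). By connectedness, a family $g_\a\in H^1(\Omega_\a)$ in the kernel of the differential has $g_\a=\lambda\psi_\a$ for a single $\lambda\in\K$. It is the image of $\lambda\in H^0(\cO)$. So $H^1=0$.

If some power of $\chi$ is the character of a monomial, pass to a finite cover of the torus and to a subgroup of finite index. Our cohomology is then a direct summand of one with $\chi=1$. For all other $\chi$, the cohomology of $\cO\chi$ vanishes, and $H^1(\Omega_\a\chi)$ is nonzero for at most one end of each edge. On that group, the product with the class $\psi_\beta$ of the other end is injective by (b). Again $H^1=0$.

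{\it The diagonals.} Restoring them adds factors supported on orbits of points or, if $\rank\Lambda=2$, of lines. Points contribute no $H_1$. A line in a diagonal of block $j$ has a direction $p\in\Lambda\cap\ker\nu$. It contributes at most the $p$-invariants of $\chi\otimes\bigotimes_{k\ne j}\cQ_k$ on that line.

By (C1), $\ell_\a(p)\ne0$ for some $\a$ outside block $j$. This $\a$ is not free, because a vector in $\Lambda\cap X_\a$ is killed by $\nu$ and so is a multiple of $p$. The argument for rank one now shows that there are no invariants. \qed

\noindent{\it Proof of necessity in Theorem \ref{witness}.} Define $\cQ$ like $\cQ(Z)$, but with no index regarded as free. Let $\cQ_\a\subset\cQ$ be the submodule that is divided out when $\a$ alone is regarded as free. Let $\cK_\a=\cK_\cU$ as in (a), with $\cU$ the set of isotropic vectors in $X_\a\cap G$. Consider the following quotient of $S\theta\otimes E$:
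\[ M=(\cK\theta\otimes\cQ)\Big/\sum_\a\cK_\a\theta\otimes\cQ_\a. \]
By (a), a flat $Z$ does not occur in $\cK/\cK_\a$ if $\a$ is free on $Z$, and it does not occur in $\cK_\a$ otherwise. So a filtration of $\cK$ starting with $\F[y^{\pm1}]$ induces a filtration of $M$ with factors $[Z]\theta\otimes\cQ(Z)$. Let $M_0$ be its first term. By Lemma \ref{step2}, $H_0(G,M_0)\to H_0(G,M)$ has negligible kernel.

Suppose $T$ is summable. By Lemmas \ref{polar} and \ref{step1}, $f$ generates a negligible submodule of $H_0(G,S\theta\otimes E)$. The same is then true in $H_0(G,M)$, and hence in $H_0(G,M_0)$.

Multiplication by $t_1\cdots t_s$ maps $M_0$ to $\cN\theta\otimes E$ and takes $f$ to $\theta t^{[0]}$. All flats in $(\cN\theta\otimes E)/R\theta t^{[0]}$ have $V_Y=V$, so the $H_1$ of this quotient is negligible by Lemma \ref{slope}. Hence $\theta$ generates a negligible submodule of
\[ H_0(G,R\theta)=\F[c^{\pm1}]\otimes H_0(G,\F[y^{\pm1}]\theta). \]
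But $G$ permutes the lines $\F y^a\theta$ freely. So the class of $\theta$ is nonzero and generates a copy of $\F[c^{\pm1}]$, a contradiction. \qed

\section{Algorithms and Undecidability}

We now encode a Diophantine equation in a configuration. A square will mean the square of a rational number, possibly zero.

\begin{lem}\label{squares}
There is a finite set $\Sigma$ of nonzero integers such that, for $\omega,b\in\Q$, the numbers $\omega^2+\lambda b$ with $\lambda\in\Sigma$ are all squares if and only if $b\in\{0,\omega^2\}$.
\end{lem}
\pf We use only numbers $\lambda=i^2-1$, so the condition is sufficient. Start with $-1,3,8,15,24$. The first two settle the case $\omega=0$, so let $\omega=1$. The curve $Y^2=\prod(1+\lambda b)$ has genus two. By Faltings' theorem \cite{Fal} it has finitely many rational points. For each remaining $b\ne0,1$, Hilbert's irreducibility theorem gives an $i\ge2$ such that $1+(i^2-1)b$ is not a square. Add these numbers $i^2-1$ to $\Sigma$. \qed

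The set $\Sigma$ is fixed once and for all. Let $\mathcal C$ be the set of nonzero points $\xi\in U_0=\Q^{h+1}$ with $\xi_1^2+\dots+\xi_h^2\le\xi_0^2/4$.

\begin{lem}\label{system}
From a nonzero integer polynomial $D$ one can compute $h$ and a list of pairs $(b,b')$ of independent linear forms on $U_0$ with the following properties. The forms have no zeros on $\mathcal C$ and do not involve the last four variables. Moreover:
\begin{itemize}
\item[{\rm(i)}] if all products $bb'$ are equal at a point of $\mathcal C$, then $D$ has a rational zero;
\item[{\rm(ii)}] if $D$ has a rational zero, then all products equal $1$ at a point with $\xi_0=1$ and $\sum_{i\ge1}\xi_i^2<1/16$.
\end{itemize}
The number $h$ and the length of the list depend only on the number of variables of $D$ and a bound for its degree.
\end{lem}
\pf Homogenize $D$ with a variable $X_0$, and add the equation $X_0^2+2Y^2=1$. This standard device forces $X_0\ne0$ and allows $X_0$ to be arbitrarily small. So the new system is solvable exactly when $D=0$ is, and then it has a solution in $[-1,1]$.

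With more unknowns, rewrite it as affine equations and squarings. Scale all unknowns by a small rational number. For $I(\xi)=1/(1+\xi)-1$ we have
\[ \xi^2=-I\big(\tfrac12(I(\xi)+I(-\xi))\big). \]
So we need only affine equations and equations $(1+\xi_i)(1+\xi_j)=1$ with $i\ne j$, and we can make the solution in (ii) as small as required.

Reserve $\xi_1,\xi_2$, and take the three pairs formed from $\xi_0$, $\xi_0+\xi_1$, $\xi_0+\xi_2$. They force the common value of the products to be $\xi_0^2$. Encode a homogenized affine equation $\ell=0$ by the pair $(\xi_0,\xi_0+\eta\ell)$, with $\eta$ small. Encode the other equations by $(\xi_0+\xi_i,\xi_0+\xi_j)$. Finally, add four unused variables. \qed

\begin{lem}\label{config}
From $D$ one can compute a configuration that has a witness if and only if $D$ has a rational zero. Its dimension depends only on the number of variables of $D$ and a bound for its degree.
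\end{lem}
\pf Take a {\it constraint block} $j$, with data $(b_j,b_j',\lambda_j)$, for each pair in Lemma \ref{system} and each element of $\Sigma$. Take also $h+1$ {\it spare blocks}, with $b_j=b_j'=0$ and $\lambda_j=1$. Each choice below is subject to decidable conditions, so it can be made by search.

{\it The space $U$.} Extend $U_0$ to $U$ by one coordinate $\varphi_j$ for each constraint block, and put
\[ Q_0=\sum_{i\ge1}\xi_i^2+\sum_j\varphi_j^2-\xi_0^2/4. \]
Let $(d_j)$ be the basis dual to the forms $\xi_0$, $\xi_0+\xi_i$, $\xi_0+\varphi_j$. Index it by the blocks, so that $d_j$ is the $\varphi_j$-axis vector for a constraint block. Every proper subset of this basis spans a positive definite space.

For each constraint block, add to $d_j$ a small vector $\delta_j\in U_0$ with last four coordinates zero and $\lambda_jb_j(\delta_j)b_j'(\delta_j)<0$. Take these vectors so small that the definiteness persists, and that $\sum_jQ_0(\xi,\delta_j)^2<1/16$ for $\xi\in\mathcal C$ with $\xi_0=1$.

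{\it The form $B$.} Let $\Pi_j$ be a plane with basis $\pi_j,\pi_j'$ and coordinates $p_j,p_j'$. Put $g_j=2(p_j-\operatorname{sgn}(\lambda_j)p_j')$, and give $\bigoplus\Pi_j$ the form
\[ \sum_j\big(4p_jp_j'/\lambda_j+g_j^2\big)-\Big(\sum_jg_j\Big)^2. \]
The first sum is positive definite. Hence every nonempty partial sum of the $\Pi_j$ is nondegenerate, with exactly one negative direction.

Let $W=\Q e_0$ with $Q(e_0)=1$, and let $V=W\perp(U\oplus\bigoplus\Pi_j)$. Put $Q=MQ_0$ on $U$, and put $B(v,\pi_j)=b_j(v)$ and $B(v,\pi_j')=b_j'(v)$ for $v\in U$. Let $V_j=\Q d_j\oplus\Pi_j$. For sufficiently large $M>8$, Schur complements show that $V$ has signature $(r-2,2)$ and that each $W+V_j+V_k$ is nondegenerate with one negative direction. This gives (C2).

{\it The forms $\ell_\a$.} Normalize $\ell_{j1}(d_j)=\ell_{j3}(d_j)=1$, and choose their kernels in $V_j$ as follows.
\begin{itemize}
\item For a constraint block, take $\Pi_j$ and its image under the reflection in $d_j$. They meet in the line $\Pi_j\cap d_j^\perp=\Q e_j$, and $Q(e_j)>0$ by the choice of $\delta_j$.
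\item For a spare block, take $\langle\pi_j,e_j\rangle$ and $\langle\pi_j',e_j\rangle$, with $e_j=d_j+\pi_j+\pi_j'$.
\end{itemize}
In both cases the kernel $\langle d_j,e_j\rangle$ of $\ell_{j1}-\ell_{j3}$ is positive definite. Choose a nearby positive definite plane that contains $d_j$ but not $e_j$. Let $\ell_{j2}$ be a large multiple of its equation, and put $\ell_{j4}=\ell_{j1}+\ell_{j2}-\ell_{j3}$. Then the kernels in $V_j$ of $\ell_{j2}$, $\ell_{j4}$ and all diagonal forms are positive definite. This gives (C1). Choose a lattice $G$ on which all the forms are integral.

{\it The witnesses.} Let $u=\omega e_0+v$ with $v\in U$. For a constraint block, the isotropic lines of $X_{j1}$ are spanned by the vectors $\tau\tau'e_0+\tau^2\pi_j-\frac14\lambda_j\tau'^2\pi_j'$. Taking a discriminant, we see that one of them is orthogonal to $u$ exactly when
\begin{equation}\label{sq}
\omega^2+\lambda_jb_j(v)b_j'(v)\text{ is a square.}
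\end{equation}

Let $u$ be any witness. Since $X_{j2}$ and $X_{j4}$ are definite, $\ell_{j2}(u)=\ell_{j4}(u)=0$ for all $j$. So $u$ has the form above, with $v\ne0$ and $Q_0(v)\le0$. Thus every $d_j$-coordinate $\ell_{j1}(u)$ of $v$ is nonzero, and $v$ projects into $\mathcal C$. So \eqref{sq} holds for all constraint blocks. By Lemma \ref{squares} all products $bb'$ equal $\omega^2$, and $D$ has a rational zero.

Conversely, start from a point as in Lemma \ref{system}(ii), and put $\omega=1$. Choose the $\varphi_j$ so that $B(u,d_j)=0$ for each constraint block. Then $\sum\varphi_j^2<1/16$. By the four-square theorem we can choose the last four $\xi_i$ so that $Q_0(v)=-1/M$. Now $u$ is isotropic and satisfies \eqref{sq}. For a constraint block, the reflection in $d_j$ fixes $u$ and carries $X_{j1}$ to $X_{j3}$. For a spare block, $\pi_j$ and $\pi_j'$ are isotropic and orthogonal to $u$. So $u$ is a witness. \qed

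\begin{theo}\label{reduction}
From a nonzero integer polynomial $D$ one can compute a $q$-hypergeometric term $T^*(n,k_1,\dots,k_m)$, with shift quotients defined over $\Q(q)$, such that the following are equivalent:
\begin{itemize}
\item[{\rm(1)}] $D$ has a rational zero;
\item[{\rm(2)}] $T^*$ is summable;
\item[{\rm(3)}] $T^*$ has a telescoper.
\end{itemize}
The number $m$ depends only on the number of variables of $D$ and a bound for its degree.
\end{theo}
\pf Let $T$ be the term \eqref{term} of the configuration in Lemma \ref{config}. Put
\[ T^*=\frac{T}{x-x_0},\qquad x=q^n,\qquad x_0=-1-\sum_j(c_{j1}+c_{j2}+c_{j3}), \]
and regard all of $y,w,c$ as summation variables. The denominator is free of $y$ and $w$, so (1) implies (2) by Theorem \ref{witness}. Clearly (2) implies (3).

Assume (3). After a shift, we may suppose $a_0\ne0$ in \eqref{tel}. Apply the map
\[ g\longmapsto\sum_{v\in C}\operatorname{res}_{x=x_0}\s_vg. \]
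It kills differences in $c$ and commutes with the shifts of $y$ and $w$. For $i\ne0$, the pole of $N^iT^*$ at $q^ix=x_0$ is not in the $C$-orbit of $x=x_0$. So $LT^*$ is sent to $a_0(x_0)T$. Hence $T$ is summable in $y,w$, and (1) follows from Theorem \ref{witness}. \qed

Only the next statement depends on the two recent preprints. The first \cite{OAI} states that no algorithm decides whether an integer polynomial has a rational zero. The second \cite{Sun} states that $\Z$ is Diophantine over $\Q$. With the Davis--Putnam--Robinson--Matiyasevich theorem, the latter gives undecidability for a fixed degree and a fixed number of variables.

\begin{coro}
By \cite{OAI}, no algorithm decides whether a multivariate $q$-hypergeometric term has a telescoper, or whether it is summable. By \cite{Sun}, this remains true for some fixed number $m$ of summation variables.
\end{coro}

\noindent{\bf Example 1.} Let
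\[ T(n,k_1,k_2)=\frac{q^{n^2}}{1+q^{n+k_1}+q^{k_2}}. \]
For $\gamma=(1,-1,0)$ we have $\s_\gamma T=qx^2T$. So $T$ satisfies Corollary \ref{double}, with telescoper $N-q^{2n+1}$. No nonzero shift of $(k_1,k_2)$ fixes the denominator. The sum of the polar parts along it of all such shifts of a term is therefore well defined. This sum vanishes for summable terms and for $q$-proper terms, but not for $T$. Thus the criterion for $m=1$ does not carry over unchanged to double sums.

\medskip
\noindent{\bf Example 2.} Let $Q$ be any nondegenerate integral quadratic form. If $Q$ has an isotropic vector, then $\theta=q^{Q(k)}$ is summable by \eqref{iso}. If not, each $G_Y$ permutes the monomials of $\F[Y]\theta$ freely, so $H_1(G,[Y]\theta)=0$ for every flat $Y$. Then $\theta$ is nonzero in $H_0(G,\cL\theta)$, and it is not summable by Corollary \ref{cert}. For instance, $q^{k_1^2+k_2^2-2k_3^2}$ is summable, while $q^{k_1^2+k_2^2-3k_3^2}$ is not.

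\begin{thebibliography}{99}
\bibitem{Abr} S. A. Abramov, When does Zeilberger's algorithm succeed?, Adv. Appl. Math. 30 (2003), 424--441.
\bibitem{CCFFL} S. Chen, F. Chyzak, R. Feng, G. Fu and Z. Li, On the existence of telescopers for mixed hypergeometric terms, arXiv:1211.2430.
\bibitem{CDF} S. Chen, L. Du and H. Fang, Symbolic summation of multivariate rational functions, arXiv:2204.06968.
\bibitem{CDFW} S. Chen, L. Du, H. Fang and Y. Wang, On the summability problem of multivariate rational functions in the mixed case, arXiv:2602.03289.
\bibitem{CDWZ} S. Chen, L. Du, R.-H. Wang and C. Zhu, On the existence of telescopers for rational functions in three variables, J. Symbolic Comput. 104 (2021).
\bibitem{CHLW} S. Chen, Q.-H. Hou, G. Labahn and R.-H. Wang, Existence problem of telescopers: beyond the bivariate case, Proc. ISSAC 2016.
\bibitem{CK} S. Chen and M. Kauers, Some open problems related to creative telescoping, arXiv:1609.03768.
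\bibitem{CHM} W. Y. C. Chen, Q.-H. Hou and Y.-P. Mu, Applicability of the $q$-analogue of Zeilberger's algorithm, arXiv:math/0410222.
\bibitem{Du} L. Du, On the existence of telescopers for P-recursive sequences, arXiv:2311.06065.
\bibitem{Fal} G. Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern, Invent. Math. 73 (1983), 349--366.
\bibitem{GL} S. Garoufalidis and T. T. Q. L\^e, A survey of $q$-holonomic functions, arXiv:1601.07487.
\bibitem{Le} H. Q. Le, On the $q$-analogue of Zeilberger's algorithm to rational functions, Program. Comput. Software 27 (2001).
\bibitem{OAI} OpenAI, Hilbert's tenth problem over the rational numbers, preprint, September 2026, github.com/openai/math.
\bibitem{Sab} C. Sabbah, Syst\`emes holonomes d'\'equations aux $q$-diff\'erences, in: $D$-Modules and Microlocal Geometry, de Gruyter, 1993.
\bibitem{Sun} Z.-W. Sun, $\Z$ is diophantine over $\Q$ with 26 unknowns, arXiv:2611.14605.
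\bibitem{WZ} H. S. Wilf and D. Zeilberger, An algorithmic proof theory for hypergeometric (ordinary and ``$q$'') multisum/integral identities, Invent. Math. 108 (1992), 575--633.
\end{thebibliography}

\end{document}
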